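# FINITE-DIMENSIONAL REDUCTION AND WELL-POSEDNESS FOR THE PLANAR MUMFORD–SHAH PROBLEM

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, near any image of class $C^4$, the global minimization of the Mumford–Shah functional on a flat two-dimensional torus is equivalent to a finite-dimensional minimum problem. Crack-tips and triple junctions are allowed, and no nondegeneracy is assumed. It follows that an open and dense set of images has a unique minimizer, whose network of edges depends differentiably on the image. For analytic data the set of minimizers is a finite polyhedron, it is Hölder stable, and it changes type only finitely many times as a parameter crosses a compact interval. By reflection the results extend to rectangles, where the last conclusions apply to every blurred image.

## 1. Introduction

Let $T$ be a flat two-dimensional torus, and call *datum* an element $d=(\lambda,g)$ of $\mathcal D:=(0,\infty)\times C^4(T)$. The segmentation of the image $g$ proposed by Mumford and Shah [20] is a minimizer in $SBV(T)$ of
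$$F_d(v):=\int_T|\nabla v|^2\,dx+\mathcal H^1(S_v)+\lambda\int_T(v-g)^2\,dx .$$
A weight in front of the length can be absorbed by rescaling $g$. We denote by $V(d)$ the minimum value, and by $\mathcal M(d)\subset L^2(T)$ the set of minimizers.

The Mumford–Shah conjecture has recently been proved by Deangelis [12] (see also [21]), building on the theory presented in [13]. Thus, for $u\in\mathcal M(d)$, the set $K_u:=\overline{S_u}$ is a *network*. This means a finite union of $C^1$ arcs and closed curves, meeting only at endpoints, such that each endpoint (or *vertex*) is a crack-tip or a triple junction with equal angles. Let $\nu$ be a unit normal to $K_u$, let $\kappa\nu$ be the curvature vector, and let $[f]$ be the jump of $f$ in the direction $\nu$. The Euler conditions are:

- $\Delta u=\lambda(u-g)$ in $T\setminus K_u$;
- $\partial_\nu u=0$ on both sides of $K_u$;
- $\kappa+[(\partial_{\rm tan}u)^2+\lambda(u-g)^2]=0$ on $K_u$.

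These conditions do not single out the minimizers. For the functional without fidelity term, the calibration method of [1] shows that they give minimality in small domains, around an analytic arc [18] or a rectilinear triple junction [17]. The crack-tip, however, has no calibration [10]. Second order criteria for local minimality are proved in [8], [9], [11]. All these results concern one given critical point, and the regularity theory likewise describes one minimizer at a time.

Here we study the set $\mathcal M(d)$ and its dependence on $d$. Uniqueness is known to fail for some images. One would still like to know whether the segmentation of a typical image is unique and stable, and whether it can change infinitely often as the scale varies. The following two theorems answer these questions.

**Theorem 1.1.** *For every $\lambda>0$ there is an open and dense set $\mathcal G\subset C^4(T)$ with the following property. If $g\in\mathcal G$, then for all $d$ near $(\lambda,g)$ the functional $F_d$ has exactly one minimizer $u_d$. Moreover,*
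$$u_d=w_d\circ\Phi_d^{-1},\qquad K_{u_d}=\Phi_d(K),$$
*where $K$ is a fixed network, $\Phi_d$ is a bi-Lipschitz homeomorphism of $T$, and $d\mapsto(\Phi_d,w_d)$ is of class $C^1$ with values in $W^{1,\infty}\times H^1(T\setminus K)$.*

*For every $g\in C^4(T)$ there is $m$ such that $g+h\in\mathcal G$ for almost every small trigonometric polynomial $h$ of degree at most $m$.*

In particular, $\mathcal G\cap C^k(T)$ is open and dense in $C^k(T)$ for $4\le k\le\infty$.

A family $d(\tau)=(\lambda_\tau,g_\tau)$, with $\tau$ in an open subset of $\mathbb R^l$, is called *analytic* if $\lambda_\tau$ and $g_\tau(x)$ are real analytic in $(\tau,x)$. The *type* of a minimizer is the ambient isotopy class of its network.

**Theorem 1.2.** *Let $d(\tau)$ be an analytic family, defined near a compact box $Q\subset\mathbb R^l$.*

1. *Only finitely many types of minimizers occur for $\tau\in Q$, and each $\mathcal M(d(\tau))$ is homeomorphic to a finite polyhedron.*
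2. *There is a finite partition of $Q$ into connected analytic submanifolds, on each of which $V(d(\tau))$ is analytic and the set of minimizers of any given type is constant up to homeomorphism. In particular, for $l=1$ the number and the types of the minimizers change only at finitely many values of $\tau$.*
3. *If the image in the datum $d_0$ is analytic, there are $C,\beta>0$ such that, for $d\in\mathcal D$ near $d_0$,*
$$\operatorname{dist}_{L^1}(v,\mathcal M(d_0))\le C\|d-d_0\|^{\beta}\qquad\forall\,v\in\mathcal M(d).$$

Both theorems follow from a reduction principle. Let $P_m$ be the $L^2$ projection onto the space $\mathcal P_m$ of trigonometric polynomials of degree at most $m$.

**Theorem 1.3.** *Every $d_0\in\mathcal D$ has a neighbourhood $W$ for which there exist finitely many closed Euclidean balls $B_j$ centred at $0$ (possibly of dimension zero), maps $U_j:B_j\times W\to SBV(T)$, functions $e_j\in C^2(B_j\times W)$, and constants $m,\delta,c_0>0$ with the following properties.*

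**(a)** *We have $e_j(s,d)\ge F_d(U_j(s,d))$ and $e_j(0,d_0)=V(d_0)$.*

**(b)** *For every $d\in W$ and $u\in\mathcal M(d)$ there is $j$ such that each $v\in\mathcal M(d')$ with $d'\in W$ and $\|v-u\|_2<\delta$ equals $U_j(s,d')$ for an interior point $s$ of $B_j$ with $e_j(s,d')=V(d')$.*

**(c)** *We have $|P_mU_j(s,d)-P_mU_j(s',d)|\ge c_0|s-s'|$, and $P_m$ is injective on $\mathcal M(d)$ for every $d\in W$.*

**(d)** *The map $U_j$ is Lipschitz with values in $L^1$. For fixed $j$, all the minimizers $U_j(s,d)$ with $e_j(s,d)=V(d)$ have the same type.*

**(e)** *Along every analytic family in $W$, the maps $e_j$ and $P_nU_j$ are analytic in $(s,\tau)$, for every $n$.*

Thus $V(d)=\min_j\min_{B_j}e_j(\cdot,d)$, and finitely many Fourier coefficients determine a minimizer.

Generic uniqueness for one-dimensional segmentation problems was proved in [2] and [6]. In any dimension, a standard convexity argument gives uniqueness on a residual set of images, but it gives neither an open set nor differentiable dependence. Our model is the theory of the Plateau problem, where the analytic structure of the set of solutions goes back to [7] and almost sure uniqueness to [19]. The Lyapunov–Schmidt reduction is combined with Łojasiewicz's inequality as in [22].

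The specific difficulty lies at the crack-tips, where the bulk and length terms have the same order at every scale. There we use coordinates and a linearized system which come from the study of a single tip in [4] and [14]. Curved boundaries, Dirichlet conditions and higher dimensions are not covered by our results.

Section 2 collects the known regularity results. In Section 3 we prove uniform estimates near the vertices. In Section 4 we construct a chart containing all minimizers close to a given one. Theorems 1.3, 1.1 and 1.2 are proved in Sections 5, 6 and 7, respectively, and Section 8 deals with the rectangle.

## 2. Preliminary results

The next theorem combines the classification of blow-up limits in [12] with the compactness and $\varepsilon$-regularity theory. For the latter see [13, Theorems 1.3.3 and 2.2.3] and [3, Chapters 7 and 8].

**Theorem 2.1.** *There is $\alpha_0\in(0,1/2)$ with the following properties. Let $d_n\to d$ in $\mathcal D$, let $u_n\in\mathcal M(d_n)$, and set $K_n:=K_{u_n}$.*

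*(i) If $u\in\mathcal M(d)$, then $K_u$ is a network whose arcs are $C^{1,\alpha_0}$ up to their endpoints, $\mathcal H^1(K_u\setminus S_u)=0$, and the Euler conditions hold. Moreover $\|u\|_\infty\le\|g\|_\infty$ and $\int_{B_r}|\nabla u|^2\le Cr$.*

*(ii) Along a subsequence, $u_n\to u\in\mathcal M(d)$ and $\nabla u_n\to\nabla u$ in $L^2$, and $K_n\to K_u$ in the Hausdorff distance.*

*(iii) Let $x_n\in K_n$ and $r_n\to0$. Along a subsequence, the sets $(K_n-x_n)/r_n$ converge locally in the Hausdorff distance, and the gradients of $r_n^{-1/2}u_n(x_n+r_n\,\cdot)$ converge in $L^2_{\rm loc}$. The limit is a line or a rectilinear triple junction with zero gradient or, up to a rigid motion, the crack-tip $\pm\sqrt{2r/\pi}\cos(\theta/2)$, $0<\theta<2\pi$.*

*(iv) In (ii) and (iii), near each vertex of the limit the approximating sets have, for large $n$, exactly one vertex, of the same kind. Near every other point of the limit set they are graphs, bounded in $C^{1,\alpha_0}$.*

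We can apply Schauder estimates alternately to the Neumann problem and to the curvature equation. This shows that, away from the vertices, the convergence in (ii) and (iii) holds in $C^5$, both for the curves and for the functions on each side (up to additive constants in (iii)). The uniform estimate at the vertices which we need is not part of Theorem 2.1, and will be proved in Step 2.

Near a vertex we use polar coordinates with $r=e^t$, so that sectors become strips. For functions on strips or on lines, $H^k_\gamma$ denotes the space of those $f$ with $e^{-\gamma t}f\in H^k$. The following result is classical (see [16]).

**Lemma 2.2.** *On a strip $\mathbb R\times(0,\ell)$, the map $v\mapsto(\Delta v,v_\theta|_{\theta=0,\ell})$ is an isomorphism from $H^3_\gamma$ onto $H^1_\gamma\times H^{3/2}_\gamma$ whenever $\gamma\notin(\pi/\ell)\mathbb Z$.*

## 3. Estimates near the vertices

Let $p$ be a vertex of a minimizer $u$, and let $\theta_i$ be the directions of the arcs leaving $p$, with $\theta_1=0$. We shall see in Step 2 that near $p$ these arcs have the form $\theta=\theta_i+\vartheta_i(t)$, with $\vartheta_i\to0$ as $t\to-\infty$. Fix a smooth partition of unity $(\chi_i)$ on the circle, with $\chi_i=1$ near $\theta_i$, and set, in complex notation,
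$$\Theta:=\sum_i\chi_i(\theta)\vartheta_i(t),\qquad \Phi:=p+e^{t+\mathrm i(\theta+\Theta)},\qquad w:=u\circ\Phi .$$
The function $w$ is defined on one half-strip of width $2\pi$, or on three half-strips of width $2\pi/3$. Unless otherwise stated, differential operators in this section refer to $(t,\theta)$. The Euler conditions become
$$\operatorname{div}(A\nabla w)=\lambda r^2(1+\Theta_\theta)(w-g\circ\Phi),\qquad A:=\begin{pmatrix}1+\Theta_\theta&-\Theta_t\\-\Theta_t&\dfrac{1+\Theta_t^2}{1+\Theta_\theta}\end{pmatrix},\tag{3.1}$$
together with, on the edges,
$$(1+\Theta_t^2)w_\theta-\Theta_tw_t=0,\tag{3.2}$$
$$\frac{\Theta_{tt}+\Theta_t+\Theta_t^3}{(1+\Theta_t^2)^{3/2}}+\frac{[w_t^2]}{r(1+\Theta_t^2)}=-\lambda r\,[(w-g\circ\Phi)^2].\tag{3.3}$$

Let $S:=r^{1/2}\cos(\theta/2)$ at a tip, and $S:=0$ at a junction. We write
$$w=b+cS+r^{1/2}z,\qquad Z:=((\vartheta_i),z),$$
where $b$ is constant on each strip and $c\in\mathbb R$. The function $S$ is harmonic, and on the edges $S_\theta=0$ and $[S_t^2]=0$. Hence, after dividing (3.1) and (3.2) by $r^{1/2}$, the system takes the form
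$$\mathcal LZ+\mathcal N(Z)=\mathcal R\tag{3.4}$$
for every value of $c$. Here $\mathcal R$ collects the right-hand sides, and $\mathcal N$ is at least quadratic in $\nabla\Theta,\nabla^2\Theta,z,\nabla z,\nabla^2z$. In terms of $v:=r^{1/2}z-c\,\Theta S_\theta$, the linear part is
$$\mathcal LZ=\Big(r^{-1/2}\Delta v,\quad r^{-1/2}\big(v_\theta-c(\Theta S_t)_t\big),\quad \Theta_{tt}+\Theta_t+2cr^{-1}[S_tv_t]\Big).$$
By rotation invariance, $\mathcal LZ=0$ when $\Theta$ is constant and $z=0$.

We denote by $\|Z\|_\gamma$ the norm of $H^3_\gamma$, and by $\|\cdot\|'_\gamma$ that of $H^1_\gamma\times H^{3/2}_\gamma\times H^1_\gamma$.

**Step 1.** *Let $c^2=2/\pi$. For all but countably many $\gamma\in(0,1/2)$, every $Z\in H^3_\gamma$ defined for all $t\in\mathbb R$ satisfies*
$$\|Z\|_\gamma\le C_\gamma\|\mathcal LZ\|'_\gamma.\tag{3.5}$$

The number $\gamma+1/2$ is not a multiple of $1/2$, so Lemma 2.2 applies to $v$ on both kinds of strips. At a junction the system decouples. The equation for $\vartheta_i$ has symbol $\mu(\mu+1)$, which does not vanish on $\operatorname{Re}\mu=\gamma$, and (3.5) follows from Plancherel's theorem.

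At a tip we have $\Theta=\vartheta(t)$. Write $v=v_1+v_2$, where $v_1$ solves the Neumann problem whose data are the first two components of $r^{1/2}\mathcal LZ$. Then $v_1$ is controlled by Lemma 2.2, while $v_2$ is harmonic with $(v_2)_\theta=c(\vartheta S_t)_t$ on the edges. For $\vartheta=e^{\mu t}$ and $\sigma:=\mu+1/2$, the latter problem has the solution
$$v_2=c\,e^{\sigma t}\,\frac{\cos\sigma(\theta-\pi)}{2\sin\pi\sigma}.$$
Therefore the operator $\vartheta\mapsto\vartheta_{tt}+\vartheta_t+2cr^{-1}[S_t(v_2)_t]$ has symbol
$$q(\mu)=\mu(\mu+1)-\frac2\pi\Big(\mu+\frac12\Big)\tan\pi\mu .$$
This function is holomorphic for $0<\operatorname{Re}\mu<1/2$, and $q(\mu)/\mu^2\to1$ as $|\operatorname{Im}\mu|\to\infty$. If $\gamma$ is not the real part of one of its countably many zeros, then $|q(\mu)|\ge C^{-1}(1+|\mu|^2)$ on $\operatorname{Re}\mu=\gamma$. Plancherel's theorem and the trace estimate for $v_1$ now bound $\vartheta$ in $H^3_\gamma$. Lemma 2.2 then bounds $v_2$, and hence $z$. ∎

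From now on we fix two exponents $0<\alpha<\alpha'<\alpha_0/5$ for which (3.5) holds.

**Step 2.** *Let $d$ vary in a compact subset of $\mathcal D$. There are $\rho,C>0$ such that, at every vertex of every $u\in\mathcal M(d)$, the representation above holds for $r<\rho$, with $c^2=2/\pi$ at tips, and*
$$\|Z\|_{H^3_{\alpha'}(\{r<\rho\})}\le C.\tag{3.6}$$
*Moreover, $Z$ tends to $0$ with its first three derivatives as $r\to0$.*

*Smallness at all scales.* By Theorem 2.1(iv), a limit of rescalings centred at vertices has a vertex of the same kind at the origin. Fix $\varepsilon>0$. Arguing by contradiction with Theorem 2.1(iii), we find a uniform $\rho$ with the following property. On each annulus $B_{2r}\setminus B_{r/2}$ with $r\le\rho$, the rescaled minimizer is as close as we wish in $C^4$ to a rotated model, up to additive constants.

The rotation may depend on $r$, but by continuity the sign of the model crack-tip does not. This gives the functions $\vartheta_i$ and the constant $c=\pm\sqrt{2/\pi}$, together with
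$$\|\nabla\Theta\|_{C^3}+\|r^{-1/2}\nabla(w-cS)\|_{C^3}\le\varepsilon .$$
Integrating in $t$, we see that $w-cS$ has a limit $b$ on each strip, and that
$$\|\nabla\Theta\|_{C^3}+\|z\|_{C^4}\le C\varepsilon\qquad\text{on }\{r<\rho\}.\tag{3.7}$$

*Decay for a single minimizer.* In this part the constants may depend on $u$. Theorem 2.1(i) gives $|\Theta|+|\nabla\Theta|\le Cr^{\alpha_0}$. We return to the Cartesian variable $re^{\mathrm i\theta}$. In each sector, $w$ solves a Neumann problem in divergence form, with bounded right-hand side and coefficients $I+O(r^{\alpha_0})$.

Let $h$ be harmonic in the sector of radius $r$, equal to $w$ on the arc, and with zero normal derivative on the sides. Testing with $w-h$ and using the energy bound in Theorem 2.1(i), we get
$$\|\nabla(w-h)\|_{L^2(B_r)}\le Cr^{1/2+\alpha_0}.$$
Apart from constants and multiples of $S$, all the terms in the Fourier expansion of $h$ have degree at least $1$. Hence $E(r):=\min_{c'}\|\nabla(w-c'S)\|_{L^2(B_r)}$ satisfies
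$$E(r/2)\le\tfrac12E(r)+Cr^{1/2+\alpha_0},$$
so that $E(r)\le Cr^{1/2+\alpha_0}$. At a tip the optimal constants $c'$ converge at the rate $r^{\alpha_0}$, and their limit is $c$ by Theorem 2.1(iii). By Poincaré's inequality, $z=O(r^{\alpha_0})$ in $L^2$ on the pieces of unit length of the strips.

We now combine (3.7) with the interpolation inequality $\|f\|_{C^3}\le C\|f\|_{L^2}^{1/5}\|f\|_{C^4}^{4/5}$. It follows that $Z$ and its first three derivatives are $O(r^{\alpha_0/5})$. In particular, the norm in (3.6) is finite.

*The uniform bound.* Let $\zeta(t)$ be a cut-off function equal to $1$ for $r<\rho/2$ and to $0$ for $r>\rho$. Let $\bar Z$ be the element with $z=0$ and with all angles equal to the constant $\vartheta_1(\log\rho)$, and put
$$\tilde Z:=\zeta Z+(1-\zeta)\bar Z .$$
We have no bound on $\bar Z$ at this stage. However, $\mathcal L\bar Z=0$, and $\tilde Z\in H^3_{\alpha'}$ on the whole strips because $\alpha'>0$. By (3.4),
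$$\mathcal L\tilde Z=\zeta(\mathcal R-\mathcal N(Z))+[\mathcal L,\zeta](Z-\bar Z).$$
By (3.7), the difference $Z-\bar Z$ is uniformly bounded in $C^4$ on $\{\rho/2<r<\rho\}$, and $\mathcal R=O(r)$ together with its first derivatives. Again by (3.7),
$$\|\zeta\mathcal N(Z)\|'_{\alpha'}\le C\varepsilon\|Z\|_{H^3_{\alpha'}(\{r<\rho\})}.$$
Step 1 now gives $\|\tilde Z\|_{\alpha'}\le C\varepsilon\|\tilde Z\|_{\alpha'}+C_\rho$, with $C$ independent of $\rho$ and $u$. Since the norm is finite, (3.6) follows if $\varepsilon$ was chosen small enough. ∎

## 4. Construction of the chart

Fix $d_0\in\mathcal D$ and $u_0\in\mathcal M(d_0)$, and set $K:=K_{u_0}$. At each vertex $p$, let $\Theta^0_p$ be the function $\Theta$ of Section 3. We cut it off between the radii $2\rho$ and $4\rho$, with $\rho$ small. This gives a bi-Lipschitz homeomorphism $\Phi_0$ of $T$, of class $C^5$ off the vertices, which is the identity outside the discs $B_{4\rho}(p)$ and equals $p+re^{\mathrm i(\theta+\Theta_p^0)}$ in $B_{2\rho}(p)$. The network $\Gamma:=\Phi_0^{-1}(K)$ is rectilinear in the discs $B_{2\rho}(p)$.

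We define $H^k_\gamma$ on $\Gamma$ and on $T\setminus\Gamma$ by using the weighted norms near the vertices and the usual norms elsewhere. The two sides of $\Gamma$ are treated separately. Let $\eta_p\ge0$ be a cut-off function supported in $B_{2\rho}(p)$ and equal to $1$ on $B_\rho(p)$.

Let $X$ be the Hilbert space of all $\xi=(a,\omega,b,c,\varphi,\tilde w)$ with
$$\varphi\in H^3_\alpha(\Gamma),\qquad \tilde w\in H^3_{1/2+\alpha}(T\setminus\Gamma).$$
The remaining components are finitely many: a translation $a_p$ and an angle $\omega_p$ for each vertex, a constant $b_p$ for each sector at $p$, and a constant $c_p$ for each tip. We set
$$w_\xi:=\sum_p\eta_p(b_p+c_pS_p)+\tilde w,$$
$$\Phi_\xi:=\Phi_0+\sum_p\eta_p\Big(a_p+(\Phi_0-p)\big(e^{\mathrm i(\omega_p+\Theta_p)}-1\big)\Big)+(\varphi\circ\pi)N .$$
The objects in the last formula are chosen as follows.

- $\Theta_p:=\sum_i\pm\chi_i(\theta)\varphi_i(t)$, where $\varphi_i$ is the restriction of $\varphi$ to the $i$-th ray at $p$. The sign is chosen so that a positive $\varphi_i$ moves $K$ towards $\nu$.
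- $\pi$ is the nearest point projection onto $\Gamma$.
- $N$ is a $C^4$ vector field, supported close to $\Gamma$ and vanishing on the discs $B_\rho(p)$. On $\Gamma$ it satisfies $N\cdot(\nu\circ\Phi_0)\ge0$, with strict inequality where all the $\eta_p$ vanish.

With these choices, varying $\varphi$ moves each point of $K$ other than a vertex transversally to $K$.

By Step 2, $u_0\circ\Phi_0=w_{\xi_0}$ for some $\xi_0\in X$ with $a=0$, $\omega=0$, $\varphi=0$. The map $\xi\mapsto\Phi_\xi$ is analytic with values in $W^{1,\infty}$. For $\xi$ near $\xi_0$, therefore, $\Phi_\xi$ is a bi-Lipschitz homeomorphism isotopic to $\Phi_0$, and
$$u_\xi:=w_\xi\circ\Phi_\xi^{-1}\in SBV(T).$$
Let $\mathcal F(\xi,d)$ be the energy $F_d(u_\xi)$ with $\mathcal H^1(S_{u_\xi})$ replaced by $\mathcal H^1(\Phi_\xi(\Gamma))$. Then $\mathcal F(\xi,d)\ge F_d(u_\xi)$.

We pull back the three Euler conditions by $\Phi_\xi$, multiplying the first two by the area and length elements, respectively. This defines a map
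$$\mathcal E(\xi,d)\in Y:=H^1_{\alpha-3/2}(T\setminus\Gamma)\times H^{3/2}_{\alpha-1/2}(\Gamma)^2\times H^1_{\alpha-1}(\Gamma).$$
To see that $\mathcal E$ takes values in $Y$, multiply its components by $r^{3/2}$, $r^{1/2}$ and $r$. In $B_\rho(p)$ the result is $\mathcal LZ+\mathcal N(Z)-\mathcal R$, with $\Theta=\Theta^0_p+\Theta_p$. This expression is analytic in the first derivatives of $Z$ and affine in the second ones. On strips and on lines, $H^2_\alpha$ is a Banach algebra whose elements multiply $H^1_\alpha$. The same argument, without weights, applies away from the vertices.

The image enters only through $g\circ\Phi_\xi$. This composition is a $C^2$ map from $C^4\times W^{1,\infty}$ into $W^{1,\infty}$. It is analytic along analytic families, as one sees by expanding $g_\tau$ in power series. Hence $\mathcal E$ and $\mathcal F$ are of class $C^2$, and analytic along analytic families. Likewise, the function
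$$\xi\mapsto\int_T u_\xi\,\psi=\int_T w_\xi\,(\psi\circ\Phi_\xi)\det D\Phi_\xi\tag{4.1}$$
is $C^2$ for smooth $\psi$, and analytic if $\psi$ is a trigonometric polynomial.

**Step 3.** *Let $d_n\to d_0$, $u_n\in\mathcal M(d_n)$, and $u_n\to u_0$ in $L^2$. For large $n$ there is $\xi_n\in X$ such that*
$$u_n=u_{\xi_n},\qquad K_{u_n}=\Phi_{\xi_n}(\Gamma),\qquad\mathcal E(\xi_n,d_n)=0,$$
*and $\xi_n\to\xi_0$ in $X$.*

By Theorem 2.1(iv), the vertices of $K_{u_n}$ correspond to those of $K$ and converge to them. We choose $a_p$ and $\omega_p$ so as to match their positions and tangents. One angle suffices at a junction, since its three arcs meet at equal angles. Near $p$, Step 2 provides the remaining components of $\xi_n$. Away from the vertices, transversality and the implicit function theorem determine $\varphi_n$ so that $\Phi_{\xi_n}(\Gamma)=K_{u_n}$. Then $\tilde w_n$ is determined by $w_{\xi_n}=u_n\circ\Phi_{\xi_n}$.

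By (3.6), $|Z_n|\le Cr^{\alpha'}$ uniformly in $n$. We use the smooth convergence on a fixed annulus, and then let its radius tend to zero. This shows that the components $\omega$, $b$, $c$ converge to those of $\xi_0$. Consequently $\varphi_n$ and $\tilde w_n$ converge in $C^3$ away from the vertices. By (3.6), their norms in $X$ over $\{r<r_0\}$ are at most $Cr_0^{\alpha'-\alpha}$. Hence $\xi_n\to\xi_0$. ∎

**Step 4.** *The operator $L:=D_\xi\mathcal E(\xi_0,d_0)$ has finite-dimensional kernel and closed range.*

It is enough to prove that
$$\|\dot\xi\|_X\le C\|L\dot\xi\|_Y+|\dot\xi|_*,\tag{4.2}$$
where $|\cdot|_*$ is a compact seminorm. The finite-dimensional components of $\dot\xi$ can be included in $|\cdot|_*$, so we consider only $\dot\varphi$ and $\dot w$.

Near a vertex, after the normalization above, $L$ is the sum of $\mathcal L$ and an operator whose coefficients tend to zero as $r\to0$. The same holds for those derivatives of the coefficients which enter the norm of $Y$. This follows from the last assertion of Step 2 and from the powers of $r$ in $\mathcal R$. By Step 1, (4.2) holds for variations supported in a sufficiently small disc about the vertex.

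Away from the vertices, the third component $L_3$ is of second order in $\dot\varphi$, with nonzero leading coefficient by transversality. It involves only the traces of $\dot w$ and $\nabla\dot w$. Hence
$$\|\dot\varphi\|_{H^3}\le C\big(\|L_3\dot\xi\|_{H^1}+\|\dot\varphi\|_{H^2}+\|\dot w\|_{H^{5/2}}\big).$$
The first two components form a regular Neumann problem for $\dot w$, so that
$$\|\dot w\|_{H^3}\le C\big(\|L_1\dot\xi\|_{H^1}+\|L_2\dot\xi\|_{H^{3/2}}+\|\dot\varphi\|_{H^3}+\|\dot w\|_{H^2}\big).$$
We combine these estimates by a partition of unity. The commutators are of lower order and supported away from the vertices, hence compact. This proves (4.2). ∎

**Step 5.** *The derivative of $\xi\mapsto u_\xi$ in a direction $\dot\xi$ is a measure of mass at most $C\|\dot\xi\|_X$. At $\xi_0$ it vanishes only if $\dot\xi=0$.*

Let $\dot w$ and $\dot\Phi$ be the derivatives of $w_\xi$ and $\Phi_\xi$, and set $\Xi:=\dot\Phi\circ\Phi_\xi^{-1}$. Differentiating (4.1), we find
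$$\dot u=(\dot w\circ\Phi_\xi^{-1}-\Xi\cdot\nabla u_\xi)\,dx-[u_\xi]\,(\Xi\cdot\nu)\,\mathcal H^1\llcorner\Phi_\xi(\Gamma),\tag{4.3}$$
which proves the first assertion.

Suppose that $\dot u=0$ at $\xi_0$. Since $[u_0]\ne0$ almost everywhere on $K$, we have $\Xi\cdot\nu=0$ on $K$. At a junction this gives $\dot a_p=\Xi(p)=0$.

Moreover, $\Xi\cdot\nabla u_0=\dot w\circ\Phi_0^{-1}$ is bounded. At a tip this function equals $c_p\,\dot a_p\cdot\nabla S_p+o(r^{-1/2})$, where the gradient is Cartesian and $c_p\neq0$. Thus $\dot a_p=0$ at the tips too.

The condition $\Xi\cdot\nu=0$ now reads $\dot\omega_p\pm\dot\varphi_i=0$ near $p$. Letting $r\to0$ gives $\dot\omega_p=0$, and then $\dot\varphi=0$ on all of $\Gamma$ by transversality. Hence $\Xi=0$ and $\dot w=0$. The decomposition of $\dot w$ into its three terms is unique, so $\dot\xi=0$. ∎

## 5. Proof of Theorem 1.3

Fix $u_0\in\mathcal M(d_0)$, and let $\Pi$ be the orthogonal projection of $Y$ onto the range of $L$. By Step 4, $\Pi L$ is an isomorphism from $(\ker L)^\perp$ onto this range. By the implicit function theorem, the solutions of $\Pi\mathcal E(\xi,d)=0$ near $(\xi_0,d_0)$ are exactly
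$$\xi(s,d)=\xi_0+s+\xi^\perp(s,d),\qquad s\in\ker L,\quad \xi^\perp\in(\ker L)^\perp .$$
The map $\xi^\perp$ is $C^2$, it is analytic along analytic families, and $\partial_s\xi^\perp(0,d_0)=0$. We define
$$U(s,d):=u_{\xi(s,d)},\qquad e(s,d):=\mathcal F(\xi(s,d),d),$$
for $s$ in a small closed ball $B\subset\ker L$ and $d$ in a small ball about $d_0$.

Properties (a) and (e) follow from the construction. The Lipschitz bound in (d) follows from Step 5. If $e(s,d)=V(d)$, then $U(s,d)$ is a minimizer which jumps almost everywhere on $\Phi_{\xi(s,d)}(\Gamma)$. This set is therefore its network, and it is isotopic to $K_{u_0}$. This proves (d).

Trigonometric polynomials separate measures, and $\ker L$ is finite-dimensional. By Step 5, $\partial_sP_mU(0,d_0)$ is therefore injective for some $m$. After shrinking both balls, the inequality in (c) holds for this $m$, and hence for all larger ones.

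By Step 3 there is $\delta(u_0)>0$ with the following property. If $v\in\mathcal M(d)$, $\|d-d_0\|<\delta(u_0)$ and $\|v-u_0\|_2<\delta(u_0)$, then $v=U(s,d)$ for an interior point $s$ of $B$, and $e(s,d)=V(d)$.

The set $\mathcal M(d_0)$ is compact. We cover it by finitely many open $L^2$ balls with centres $u_j\in\mathcal M(d_0)$ and radii $\delta(u_j)/3$, and call $\delta$ the least of these radii. By Theorem 2.1(ii), the same balls cover $\mathcal M(d)$ for all $d$ in a small neighbourhood $W$ of $d_0$. This gives (b).

It remains to prove that $P_m$ is injective on $\mathcal M(d)$. Two distinct elements at distance less than $\delta$ lie in a common chart by (b), so they are separated by the inequality in (c). The minimizers with $d\in W$ are bounded in $BV\cap L^\infty$, hence relatively compact in $L^2$. For large $m$ they all satisfy $\|u-P_mu\|_2<\delta/3$, so $P_m$ also separates those at distance at least $\delta$. ∎

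## 6. The generic case

We prove Theorem 1.1. Let $\mathcal G$ be the set of images for which the property in the statement holds. This set is open by definition, so it is enough to prove the last assertion.

Fix $g$, and apply Theorem 1.3 at $d_0=(\lambda,g)$. For $h\in\mathcal P_m$, the difference $F_{(\lambda,g+h)}(v)-F_{d_0}(v)$ equals $-2\lambda\int hv$, up to a term independent of $v$. Hence the minimizers for the image $g+h$ are the maximizers in
$$G(h):=\sup_v\Big(2\lambda\int_Thv-F_{d_0}(v)\Big).$$
The function $G$ is finite and convex on $\mathcal P_m$. By Alexandrov's theorem, it has a second order expansion at almost every point. Let $h_1$ be such a point, with $d_1:=(\lambda,g+h_1)\in W$.

If $u\in\mathcal M(d_1)$, then $2\lambda P_mu$ is a subgradient of $G$ at $h_1$, so it equals $\nabla G(h_1)$. By (c), the minimizer $u$ is unique. Moreover, for small $h$,
$$G(h_1+h)\le G(h_1)+2\lambda\int_Thu+C|h|^2 .$$
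By the definition of $G$, this implies
$$F_{d_1}(v)-V(d_1)\ge2\lambda\int_Th(v-u)-C|h|^2$$
for every competitor $v$. Choosing $h=(\lambda/C)P_m(v-u)$, we obtain
$$F_{d_1}(v)-V(d_1)\ge\frac{\lambda^2}{C}\,|P_m(v-u)|^2\tag{6.1}$$
whenever $P_m(v-u)$ is small.

Let $j$ be the index associated with $u$ in (b), and write $u=U_j(s_1,d_1)$. By (a), (c) and (6.1),
$$e_j(s,d_1)-e_j(s_1,d_1)\ge C^{-1}|s-s_1|^2$$
for $s$ near $s_1$. Thus the Hessian of $e_j(\cdot,d_1)$ at $s_1$ is positive definite. For $d$ near $d_1$, the function $e_j(\cdot,d)$ has exactly one critical point $s(d)$ near $s_1$, and $s(d)$ is of class $C^1$.

By Theorem 2.1(ii) and the uniqueness of $u$, all the elements of $\mathcal M(d)$ tend to $u$ as $d\to d_1$. By (b), they have the form $U_j(s,d)$, where $s$ is an interior minimum point of $e_j(\cdot,d)$. By (c) and (d), $s$ is close to $s_1$. Hence $s=s(d)$.

The minimizer is therefore unique, and its coordinate $\xi(s(d),d)\in X$ is of class $C^1$. Composing $\Phi_\xi$ and $w_\xi$ with the fixed map $\Phi_{\xi(s_1,d_1)}^{-1}$ gives the required representation, with $K=K_u$. Thus $g+h_1\in\mathcal G$. ∎

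## 7. The analytic case

We prove Theorem 1.2, using the following facts on globally subanalytic sets [15]. This class contains the graphs of the restrictions of analytic functions to compact balls and boxes. It is closed under Boolean operations, products and projections. Moreover:

- its compact members are homeomorphic to finite polyhedra;
- a function with graph in this class is analytic on each cell of a finite partition of its domain into connected analytic submanifolds, and this partition can be chosen to refine any given finite globally subanalytic partition;
- a projection of a set in this class is topologically trivial over each piece of a finite globally subanalytic partition of the base (Hardt's theorem).

We cover $Q$ by finitely many closed boxes $Q_i\subset Q$, each mapped by $d(\cdot)$ into one of the neighbourhoods given by Theorem 1.3. Let $B_{ij}$, $U_{ij}$, $e_{ij}$ be the corresponding objects, and let $m$ be the largest of the corresponding integers. On $Q_i$ we have
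$$V(d(\tau))=\min_j\min_{s\in B_{ij}}e_{ij}(s,d(\tau)),$$
so $V(d(\cdot))$ is continuous and globally subanalytic. Therefore the sets
$$\Sigma_{ij}:=\big\{(\tau,P_mU_{ij}(s,d(\tau))):\ \tau\in Q_i,\ s\in B_{ij},\ e_{ij}(s,d(\tau))=V(d(\tau))\big\}$$
are compact and globally subanalytic. Let $\Sigma$ be their union.

By (a), (b) and (c), $P_m$ is a continuous bijection from the compact set $\mathcal M(d(\tau))$ onto the fibre of $\Sigma$ over $\tau$. It is therefore a homeomorphism. By (d), each $\Sigma_{ij}$ consists of minimizers of a single type. This proves assertion 1.

For each type, we apply Hardt's theorem to the union of the corresponding sets $\Sigma_{ij}$. We then take a common refinement of the resulting partitions, on whose cells $V(d(\cdot))$ is analytic. This proves assertion 2.

For assertion 3, we apply Theorem 1.3 at $d_0$. For $d$ near $d_0$, the functions $e_j$, and hence $V$, are Lipschitz in $d$. Any $v\in\mathcal M(d)$ can be written as $U_j(s,d)$ with $e_j(s,d)=V(d)$, and so
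$$0\le f_j(s):=e_j(s,d_0)-V(d_0)\le C\|d-d_0\| .$$
The function $f_j$ is analytic near $B_j$ and vanishes at $0$. By Łojasiewicz's inequality [5], there are $C,\beta>0$ such that
$$\operatorname{dist}\big(s,B_j\cap\{f_j=0\}\big)\le Cf_j(s)^\beta\qquad\forall\,s\in B_j .$$
Let $s'\in B_j$ be a zero of $f_j$ nearest to $s$. Then $U_j(s',d_0)\in\mathcal M(d_0)$ by (a), and by (d)
$$\|v-U_j(s',d_0)\|_1\le C\big(\|d-d_0\|^\beta+\|d-d_0\|\big).$$
Decreasing $\beta$ if necessary, we obtain assertion 3. ∎

## 8. The case of the rectangle

Let $R=(0,\ell_1)\times(0,\ell_2)$, and let $T$ be the torus formed by four reflected copies of $R$. We consider the problem on $R$ without boundary conditions, for images whose even extension belongs to $C^4(T)$. The type of a minimizer is, by definition, the type of its even extension.

If $v\in SBV(T)$ and $v_1,\dots,v_4$ are its four restrictions, reflected onto $R$, then
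$$F^T_d(v)\ge\sum_{i=1}^4F^R_d(v_i),\tag{8.1}$$
with equality if $v$ is even. Hence $V^T=4V^R$, and the minimizers on $R$ correspond to the even minimizers on $T$. Moreover, for every minimizer on $T$, the four restrictions minimize on $R$, and the network meets the axes of reflection in a set of zero length.

*Theorem 1.2 holds on $R$* for families whose even extensions are analytic. Indeed, $P_m$ commutes with the reflections and is injective on $\mathcal M(d)$. The even minimizers therefore correspond to the intersection of $\Sigma$ with a linear subspace, and the proofs of assertions 1 and 2 apply to this intersection. Assertion 3 follows by restriction.

*The first part of Theorem 1.1 holds on $R$ as well.* Given a finite-dimensional space $\mathcal P\subset C_c^\infty(R)$, let $Pv$ consist of the projections of $v_1,\dots,v_4$ onto $\mathcal P$. At a minimizer, the measure (4.3) does not charge the axes, so it is detected by test functions supported off them. These functions are also dense in $L^2$. Hence the proof of (c) works with $P$ in place of $P_m$, if $\mathcal P$ is large enough.

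We now apply Alexandrov's theorem to the problem on $R$, with $h\in\mathcal P$. For almost every small $h$, all minimizers on $R$ have the same projection onto $\mathcal P$, so the minimizer on $T$ is unique. Adding the four inequalities (6.1) and using (8.1), we obtain (6.1) on $T$, with $P$ in place of $P_m$. The rest of Section 6 is unchanged.

Finally, let $g\in L^2(R)$ be arbitrary, and let $g_\tau$ be its blurring by the Neumann heat flow at time $\tau>0$. The even extensions of $g_\tau$ form an analytic family. Therefore, as $\tau$, $\lambda$ or the weight of the length runs through a compact interval of positive numbers, the number and the types of the Mumford–Shah segmentations of $g_\tau$ change only finitely many times. ∎
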